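\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\dmin}{D_{\mathrm{inf}}}
\newcommand{\lmax}{L_{\max}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\iopt}{\mathcal{I}_{\mathrm{opt}}}
\newcommand{\fhat}{\hat{F}}
\newcommand{\muhat}{\hat{\mu}}
\newcommand{\mg}{\Lambda^*}
\newcommand{\id}[1]{\mathbf{1}\bigl[#1\bigr]}

\title{An Elementary Proof of the Finite-time Regret Bound of DMED\\
for Semi-bounded Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

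\begin{document}
\maketitle

\begin{abstract}
We study stochastic bandits whose rewards have a known upper bound but need not be
bounded from below. Honda and Takemura (2012) proved a finite-time regret bound for
the DMED policy in this model, using large deviation theory on the space of
distributions. We give a short and elementary proof of their theorem. Its main step
bounds an exponential moment of the index by a single change of measure. The proof
also gives a smaller constant term, and it shows that the parameter which inflates
their logarithmic term can be set to zero.
\end{abstract}

\section{Introduction}

A player of a stochastic bandit chooses one of $K$ arms at each round. Arm $i$ pays
independent rewards from an unknown distribution $F_i$ with mean $\mu_i$. If
$\mu^*=\max_i\mu_i$ and $T_i(n)$ counts the pulls of arm $i$ in $n$ rounds, then the
regret is $\sum_i(\mu^*-\mu_i)\E[T_i(n)]$. By the results of \citet{lai} and
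\citet{burnetas}, a policy whose regret is subpolynomial on every instance of the
model satisfies
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{\E[T_i(n)]}{\log n}\ge\frac{1}{\dmin(F_i,\mu^*)}
\qquad\text{if }\mu_i<\mu^*.
\end{equation}
Here $\dmin(F,\mu)$ is the infimum of the Kullback--Leibler divergence $D(F\Vert G)$
over the distributions $G$ in the model with mean larger than $\mu$.

For rewards in $[0,1]$, this bound is attained by the Deterministic Minimum Empirical
Divergence (DMED) policy of \citet{ht10}. Later \citet{ht12} obtained a finite-time
bound for DMED which holds for rewards in $(-\infty,1]$ with a moment generating
function. Its logarithmic term contains an extra factor $1/(1-r)$, where $r>0$ is a
parameter of the policy. The hardest part of their proof concerns the empirical
distribution $\fhat_t$ and mean $\muhat_t$ of an optimal arm. They bound the
probability of $\{\dmin(\fhat_t,\mu)\ge u,\ \muhat_t\le\mu\}$ by combining an
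extension of Sanov's theorem, continuity of $\dmin$ in the L\'evy distance, a grid
for the dual variable and Cram\'er's theorem in the plane. \citet{ht15} treat a
different policy, IMED, in the same model.

Simpler tools for $\dmin$ have appeared since. \citet{cappe} and \citet{garivier}
developed them for rewards in $[0,1]$, and the latter paper proves the dual formula
for $\dmin$ directly. \citet{agrawal} and \citet{orabona} obtained deviation bounds
from mixture martingales. \citet{ming} proved that
$P[\dmin(\fhat_t,\mu)\ge u]\le\e^{-tu}$ whenever the true mean is at least $\mu$.
Such a tail bound can replace Sanov's theorem in the analysis of DMED. One then takes
the smaller of this bound and the Chernoff bound for $\muhat_t$, and integrates over
$u$ in two regimes. The integral is finite only when $r>0$.

\medskip\noindent{\bf Our Contribution.}
We prove both main theorems of \citet{ht12}, the dual formula and the regret bound,
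under their assumptions. Apart from basic integration theory, we use only the Chernoff
bound for a real random variable. Each term of our constant is at most the
corresponding term of theirs. The proof also covers $r=0$, so that DMED attains
\eqref{lower} for semi-bounded rewards.

\medskip\noindent{\bf Technical Approach.}
An optimal arm whose first $t$ rewards are poor can be neglected for about
$\e^{t\dmin(\fhat_t,\mu)}$ rounds. We bound the expectation of this quantity directly:
\begin{equation}\label{key}
\E\Bigl[\e^{t\dmin(\fhat_t,\mu)}\,\id{\muhat_t\le\mu}\Bigr]\le(t+1)\,\e^{-t\mg(\mu)},
\end{equation}
where $\mg$ is the Cram\'er rate of the arm. The exponential tilting behind the
Chernoff bound lowers the mean of the arm, but not below $\mu$. It removes the
indicator and supplies the factor $\e^{-t\mg(\mu)}$. The remaining expectation is at
most $t+1$ under \emph{every} distribution with mean at least $\mu$, as one sees by
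expanding a product. Thus we need no upper tail bound for $\dmin$, no martingale and
no integration over $u$.

We simplify two other steps. The lower deviation of $\dmin$ follows from a pointwise
inequality, without any continuity or differentiability of $\dmin$. In the analysis
of the policy we count passes through the arms instead of rounds, which reduces the
bookkeeping to one observation.

Several ingredients are borrowed. The expansion of the product comes from universal
portfolios \citep{cover}, and is also used by \citet{ming}. The tilting is Cram\'er's,
and the addition of exponents that it produces is analogous to the Pythagorean
inequality of \citet{csiszar}. Our proof of duality uses the optimality condition for
log-optimal portfolios \citep{bell}, in the manner of \citet{larsson} and
\citet[Appendix D]{garivier}. Fixing the dual variable in the lower deviation, and
classifying rounds by the best empirical mean, are ideas of \citet{ht10,ht12}. To our
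knowledge, inequality \eqref{key} and the resulting analysis of DMED are new.

\medskip\noindent{\bf Paper Outline.}
Sect.\,\ref{sec_pre} fixes the notation and describes the policy, and
Sect.\,\ref{sec_main} states the results. Sect.\,\ref{sec_dual} proves the dual
formula, and Sect.\,\ref{sec_dev} proves two deviation bounds. After some remarks in
Sect.\,\ref{sec_rem}, Appendix \ref{sec_proof} deduces the regret bound.

\section{Preliminaries}\label{sec_pre}

We write $\cala_a$ for the set of distributions on $[a,1]$, and
$\cala=\cala_{-\infty}$ for the set of those on $(-\infty,1]$. Under $P_F$ and $\E_F$,
the variables $X,X_1,X_2,\dots$ are independent with distribution $F$, and $\fhat_t$
and $\muhat_t$ are the empirical distribution and mean of $X_1,\dots,X_t$. Let
$\E(F)=\E_F[X]$ and
\[
\dmin(F,\mu;\cala_a)=\inf_{G\in\cala_a:\,\E(G)>\mu}D(F\Vert G).
\]
An empty infimum is $\infty$, except that we set $\dmin(F,1;\cala_a)=0$ when $F$ is the
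point mass at $1$. This convention is implicit in DMED, which would otherwise reject
an arm that has only paid the maximal reward. Note that $\dmin$ is nonnegative and
nondecreasing in $\mu$.

For $\mu<1$ and $\la\in[0,1]$, define the nonnegative variables
\[
Y=\frac{1-X}{1-\mu},\qquad W_\la=1-\la+\la Y,
\]
and, for $F\in\cala$ with finite mean, let
\begin{equation}\label{def_lmax}
\lmax(F,\mu)=\sup_{0\le\la\le1}\E_F[\log W_\la].
\end{equation}
This is the dual problem of \citet{ht10}, since $W_\la=1-(X-\mu)\nu$ for
$\nu=\la/(1-\mu)$.

We may suppose that an infinite sequence of rewards is drawn for each arm before play
begins. Let $\fhat_{k,s}$ and $\muhat_{k,s}$ be the empirical distribution and mean of
the first $s$ rewards of arm $k$. Put $\muhat^*(m)=\max_k\muhat_{k,T_k(m)}$, and call
an arm attaining this maximum a \emph{leader} at round $m$. Given a parameter
$r\in[0,1)$ and a model $\cala_a$ containing $F_1,\dots,F_K$, we say that arm $j$
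\emph{qualifies} at round $m$ if
\begin{equation}\label{test}
(1-r)\,T_j(m)\,\dmin\bigl(\fhat_{j,T_j(m)},\muhat^*(m);\cala_a\bigr)\le\log m.
\end{equation}
The policy analyzed by \citet{ht12} is the following.

\begin{quote}
{\bf DMED Policy.} After one initial pull of every arm, play proceeds in
\emph{passes}. A pass pulls the arms on its list once each, in increasing order. The
list of the first pass contains all arms. After each pull in a pass, every arm that
qualifies and is not still waiting for its turn in this pass is put on the list of the
next pass.
\end{quote}

We use the Chernoff bound in the following form, with $\e^{-\infty}=0$.

\begin{proposition}[{\citealp[Sect.\,2.2.1]{dz}}]\label{chernoff}
Suppose that $\E_F[\e^{\la X}]$ is finite for $\la$ near $0$, and let
$\mg(x)=\sup_{\la\in\mathbb{R}}\{\la x-\log\E_F[\e^{\la X}]\}$. Then $\mg(x)>0$ for
$x\ne\E(F)$. Moreover, $P_F[\muhat_t\le x]\le\e^{-t\mg(x)}$ for $x<\E(F)$, and
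$P_F[\muhat_t\ge x]\le\e^{-t\mg(x)}$ for $x>\E(F)$.
\end{proposition}

\section{Main Results}\label{sec_main}

The first result is Theorem 3 of \citet{ht12}.

\begin{theorem}\label{thm_dual}
Let $a\in[-\infty,1)$ and let $F\in\cala_a$ have finite mean. Then
$\dmin(F,\mu;\cala_a)=\dmin(F,\mu;\cala)$ for every $\mu$. For $\mu<1$ the common value
is $\lmax(F,\mu)$.
\end{theorem}

We therefore write $\dmin(F,\mu)$ without the model. Since $\log W_\la\le\la(Y-1)$, the
theorem and our convention give $\dmin(F,\E(F))=0$. Hence \emph{a leader always
qualifies}, and in particular no pass is empty.

Let $\iopt=\{k:\mu_k=\mu^*\}$ and $\mu'=\max_{k\notin\iopt}\mu_k$, and write $\mg_k$ for
the function $\mg$ of $F_k$.

\begin{theorem}\label{thm_main}
Let $F_1,\dots,F_K\in\cala$ have moment generating functions that are finite near $0$,
and let $\mu^*<1$. Take $i\notin\iopt$, $\ep\in(0,1)$ and $\de\in(0,\mu^*-\mu')$ with
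\[
\xi=\ep\dmin(F_i,\mu^*)-\frac{\de}{1-\mu^*}>0,
\]
and put $\rho=(1-\mu_i)/(1-\mu^*)$. For every $r\in[0,1)$ and $n\ge1$, DMED satisfies
\begin{equation}\label{regret}
\E[T_i(n)]\le\frac{\log n}{(1-\ep)(1-r)\dmin(F_i,\mu^*)}+C,
\end{equation}
where
\begin{align*}
C={}&\frac{1}{1-\e^{-\xi^2/(2\rho)}}
+\sum_{k\in\iopt}\frac{2}{1-\e^{-\mg_k(\mu^*-\de)}}
+\sum_{k\notin\iopt}\frac{2}{1-\e^{-\mg_k(\mu'+\de)}}\\
&+\min_{k\in\iopt}\frac{3}{\bigl(1-\e^{-\mg_k(\mu'+\de)}\bigr)^2}.
\end{align*}
\end{theorem}

The proof is in Appendix \ref{sec_proof}. The main theorem of \citet{ht12}, in which
the restriction $\ep<1$ is implicit, follows with its original constant.

\begin{corollary}[{\citealp[Theorem 4]{ht12}}]
In Theorem \ref{thm_main} let $r>0$, and put $\gamma=c_0+\rho$ with $c_0\ge2.163$. Let
$\tilde\Lambda^*=\xi^2/(2\gamma)$ if $\xi\le\gamma/2$, and
$\tilde\Lambda^*=\xi/2-\gamma/8$ otherwise. Then \eqref{regret} holds with $C$ replaced
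by
\begin{align*}
&\frac{1}{1-\e^{-\tilde\Lambda^*}}
+\sum_{k\in\iopt}\frac{K}{1-\e^{-\mg_k(\mu^*-\de)}}
+\sum_{k\notin\iopt}\frac{K}{1-\e^{-\mg_k(\mu'+\de)}}\\
&\quad+\min_{k\in\iopt}\Biggl\{\frac{2(1+K)}{1-\e^{-\mg_k(\mu'+\de)}}
+\frac{2\e}{r\bigl(1-\e^{-r\mg_k(\mu'+\de)}\bigr)^2}\Biggr\}.
\end{align*}
\end{corollary}

\begin{proof}
From $(\xi-\gamma/2)^2\ge0$ we get
$0<\tilde\Lambda^*\le\xi^2/(2\gamma)\le\xi^2/(2\rho)$. Also $2\le K$, $3\le2\e/r$ and
$r\mg_k\le\mg_k$. Now compare the two constants term by term.
\end{proof}

\section{Dual Formula for $\dmin$ in the Semi-bounded Support Model}\label{sec_dual}

In this section $F\in\cala$ has finite mean and $\mu<1$. We need one property of the
dual problem.

\begin{lemma}\label{lem_opt}
The supremum in \eqref{def_lmax} is attained. For any maximizer $\la^*$, the variable
$W=W_{\la^*}$ satisfies $\E_F[1/W]\le1$ and $\E_F[Y/W]\le1$.
\end{lemma}

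\begin{proof}
Since $\log W_\la\le Y$, Fatou's lemma shows that $\E_F[\log W_\la]$ is upper
semicontinuous in $\la$, so it has a maximum. The maximum is finite and at least
$\E_F[\log W_0]=0$. Thus $W>0$ almost surely and $\log W$ is integrable.

Let $V$ be $1$ or $Y$, and let $0<h\le1/2$. As $(1-h)W+hV$ is again of the form
$W_\la$, maximality gives
\[
\E_F\Bigl[\tfrac1h\log\bigl(1-h+hV/W\bigr)\Bigr]\le0.
\]
The integrand is at least $h^{-1}\log(1-h)\ge-2$, and it tends to $V/W-1$ as
$h\downarrow0$. By Fatou's lemma, $\E_F[V/W]\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dual}]
For $\mu\ge1$ both infima are empty, so let $\mu<1$. Let $\de\ge0$, and let $G\in\cala$
satisfy $\E(G)>\mu-\de$ and $D(F\Vert G)<\infty$. With $f=\rd F/\rd G$, the inequality
$\log x\le x-1$ gives
\[
\lmax(F,\mu)-D(F\Vert G)=\E_F\Bigl[\log\frac{W}{f}\Bigr]\le\E_G[W]-1
=\la^*\,\frac{\mu-\E(G)}{1-\mu}\le\frac{\de}{1-\mu}.
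\]
Hence
\begin{equation}\label{weak}
\lmax(F,\mu)\le\dmin(F,\mu-\de;\cala)+\frac{\de}{1-\mu}.
\end{equation}
Taking $\de=0$, we obtain $\lmax(F,\mu)\le\dmin(F,\mu;\cala)\le\dmin(F,\mu;\cala_a)$.

Conversely, let $0<c<1$. By Lemma \ref{lem_opt} the measure $(c/W)\,\rd F$ has mass at
most $1$. Placing the missing mass at $x=1$ gives a distribution $G\in\cala_a$. Since
$Y$ vanishes at $x=1$, we have $\E_G[Y]=c\,\E_F[Y/W]<1$, that is, $\E(G)>\mu$. Since
$\rd F/\rd G\le W/c$,
\[
\dmin(F,\mu;\cala_a)\le D(F\Vert G)\le\lmax(F,\mu)-\log c.
\]
Now let $c\uparrow1$.
\end{proof}

Since $W\ge1$ for $x\le\mu$, this $G$ has a lower tail no heavier than that of $F$. So
the theorem also holds if the model is restricted to distributions with a moment
generating function.

\section{Deviation Bounds for $\dmin$}\label{sec_dev}

The regret analysis uses one bound for an optimal arm and one for a suboptimal arm. In
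both, $F\in\cala$ has a moment generating function that is finite near $0$.

\begin{theorem}\label{thm_upper}
If $\mu<\E(F)$, then
$\E_F\bigl[\e^{t\dmin(\fhat_t,\mu)}\,\id{\muhat_t\le\mu}\bigr]\le(t+1)\,\e^{-t\mg(\mu)}$.
\end{theorem}

\begin{theorem}\label{thm_lower}
Let $\E(F)<\mu<1$ and $\rho=(1-\E(F))/(1-\mu)$. For $\de\ge0$ and
$0<v\le\dmin(F,\mu)$,
\[
P_F\Bigl[\dmin(\fhat_t,\mu-\de)+\frac{\de}{1-\mu}\le\dmin(F,\mu)-v\Bigr]
\le\e^{-tv^2/(2\rho)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Put $Y_j=(1-X_j)/(1-\mu)$. Apply Theorem \ref{thm_dual} to $\fhat_t$, expand the
product, and use $\binom tl\la^l(1-\la)^{t-l}\le1$. This gives
\[
\e^{t\dmin(\fhat_t,\mu)}=\max_{0\le\la\le1}\prod_{j=1}^t(1-\la+\la Y_j)
\le\sum_{S\subset\{1,\dots,t\}}\binom{t}{|S|}^{-1}\prod_{j\in S}Y_j.
\]
The coefficients on the right sum to $t+1$, and $\E_G[Y]\le1$ when $\E(G)\ge\mu$. By
independence,
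\begin{equation}\label{moment}
\E_G\bigl[\e^{t\dmin(\fhat_t,\mu)}\bigr]\le t+1
\qquad\text{for every $G\in\cala$ with $\E(G)\ge\mu$.}
\end{equation}

Now let $b(\theta)=\E_F[\e^{\theta(\mu-X)}]$. This function is convex, it is
differentiable in the interior $I$ of the interval where it is finite, and
$b'(0)=\mu-\E(F)<0$. Fix $\theta_0\ge0$ in $I$, and let $\theta$ minimize $b$ on
$[0,\theta_0]$. Then $b'(\theta)\le0$, so the tilted distribution
\[
\rd G(x)=\frac{\e^{\theta(\mu-x)}}{b(\theta)}\,\rd F(x)
\qquad\text{has mean}\qquad
\E(G)=\mu-\frac{b'(\theta)}{b(\theta)}\ge\mu.
\]
Since $\id{\muhat_t\le\mu}\le\prod_{j=1}^t\e^{\theta(\mu-X_j)}$, we obtain from
\eqref{moment} that
\[
\E_F\Bigl[\e^{t\dmin(\fhat_t,\mu)}\,\id{\muhat_t\le\mu}\Bigr]
\le b(\theta)^t\,\E_G\bigl[\e^{t\dmin(\fhat_t,\mu)}\bigr]\le(t+1)\,b(\theta_0)^t.
\]
By convexity and $b'(0)<0$, the infimum of $b(\theta_0)$ over such $\theta_0$ equals
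$\inf_{\mathbb{R}}b=\e^{-\mg(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Let $d=\dmin(F,\mu)$ and $Z=\log W$, with $W$ as in Lemma \ref{lem_opt}. Then
$\E_F[Z]=d$, $\E_F[\e^{-Z}]\le1$ and $\E_F[\e^Z]=1-\la^*+\la^*\rho\le\rho$. In
particular $v\le d\le\rho$.

For $\eta\in[0,1]$ and $z\in\mathbb{R}$ we have
\[
\e^{-\eta z}-1+\eta z\le\eta^2\bigl(\tfrac12\e^z+\e^{-z}-1\bigr).
\]
Indeed, for $z\ge0$ the left side is at most $\eta^2z^2/2\le\eta^2(\cosh z-1)$, and for
$z\le0$ it equals $\sum_{l\ge2}|\eta z|^l/l!\le\eta^2(\e^{-z}-1)$. Taking expectations,
\[
\E_F[\e^{-\eta Z}]\le1-\eta d+\eta^2\rho/2\le\e^{-\eta d+\eta^2\rho/2}.
\]

Let $\bar Z_t$ be the average of the values of $Z$ at $X_1,\dots,X_t$, so that
$\bar Z_t\le\lmax(\fhat_t,\mu)$. By \eqref{weak} applied to $\fhat_t$, the event in the
theorem implies $\bar Z_t\le d-v$. By Markov's inequality, this has probability at most
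\[
\bigl(\e^{\eta(d-v)}\,\E_F[\e^{-\eta Z}]\bigr)^t\le\e^{-t(\eta v-\eta^2\rho/2)}.
\]
Take $\eta=v/\rho$.
\end{proof}

\section{Concluding Remarks}\label{sec_rem}

We derived the regret bound of DMED from the dual formula, two short deviation bounds
and a count of passes. By Markov's inequality, Theorem \ref{thm_upper} gives
\[
P_F\bigl[\dmin(\fhat_t,\mu)\ge u,\ \muhat_t\le\mu\bigr]\le(t+1)\,\e^{-t(u+\mg(\mu))}.
\]
The corresponding exponent in \citet[Sect.\,5]{ht12} is $\max\{u,\mg(\mu)\}$. The
parameter $r$ was needed only to make up for the difference between this maximum and
the sum.

\appendix
\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

The first two pulls of arm $i$ are automatic. For $2\le t<T_i(n)$, pull number $t+1$
takes place because arm $i$ was put on the list at some round $m_t<n$ of the preceding
pass. Choose the first such round. At round $m_t$ arm $i$ qualifies, and $T_i(m_t)=t$
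because the arm is not waiting for a pull in that pass. A pass pulls arm $i$ at most
once, so the rounds $m_t$ lie in distinct passes.

Let $N_A$, $N_B$ and $N_C$ count the indices $t$ for which, respectively,
\[
\muhat^*(m_t)\ge\mu^*-\de,\qquad
\muhat^*(m_t)\le\mu'+\de,\qquad
\mu'+\de<\muhat^*(m_t)<\mu^*-\de.
\]
Then $T_i(n)\le2+N_A+N_B+N_C$. The theorem follows by adding the bounds \eqref{na},
\eqref{nb} and \eqref{nc} below, with the best $k\in\iopt$ in \eqref{nb}. The last two
rest on the following observation.

\begin{lemma}\label{lem_two}
For each arm $k$ and each $s\ge1$, there are at most two indices $t$ such that
$T_k(m_t)=s$ and arm $k$ qualifies at round $m_t$.
\end{lemma}

\begin{proof}
Consider the earliest such round. At that round arm $k$ is either waiting in the
current pass or put on the list of the next one. Hence $T_k$ exceeds $s$ by the end of
the next pass. All such rounds therefore lie in two passes, and each pass contains at
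most one $m_t$.
\end{proof}

\noindent{\bf Bound on $N_A$.}
Let $t_0$ be the logarithmic term in \eqref{regret}. An index $t$ counted by $N_A$
satisfies $(1-r)\,t\,\dmin(\fhat_{i,t},\mu^*-\de)\le\log n$, by \eqref{test} and
monotonicity in $\mu$. Hence either $t\le t_0$ or
\[
\dmin(\fhat_{i,t},\mu^*-\de)\le(1-\ep)\dmin(F_i,\mu^*).
\]
The latter is the event of Theorem \ref{thm_lower} with $F=F_i$, $\mu=\mu^*$ and
$v=\xi$. Summing over $t$,
\begin{equation}\label{na}
\E[N_A]\le t_0+\frac{1}{1-\e^{-\xi^2/(2\rho)}}.
\end{equation}

\noindent{\bf Bound on $N_B$.}
Fix $k\in\iopt$, and put $M_s=\exp\bigl(s\dmin(\fhat_{k,s},\mu'+\de)\bigr)\ge1$.
Consider the indices $t$ counted by $N_B$ with $T_k(m_t)=s$. There are none unless
$\muhat_{k,s}\le\mu'+\de$. By Lemma \ref{lem_two}, arm $k$ qualifies at round $m_t$ for
at most two of them. For the others \eqref{test} fails, which forces $m_t<M_s$. So
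there are at most $2+M_s\le3M_s$ such indices. With $q=\e^{-\mg_k(\mu'+\de)}$, Theorem
\ref{thm_upper} gives
\begin{equation}\label{nb}
\E[N_B]\le3\sum_{s\ge1}\E\Bigl[M_s\,\id{\muhat_{k,s}\le\mu'+\de}\Bigr]
\le3\sum_{s\ge1}(s+1)q^s=\frac{3}{(1-q)^2}-3.
\end{equation}

\noindent{\bf Bound on $N_C$.}
To each index $t$ counted by $N_C$ assign a pair $(k,s)$, where $k$ is a leader at
round $m_t$ and $s=T_k(m_t)$. A leader qualifies, so by Lemma \ref{lem_two} each pair
is assigned at most twice. By Prop.\,\ref{chernoff},
\begin{align}
\E[N_C]&\le2\sum_{k=1}^K\sum_{s\ge1}P\bigl[\mu'+\de<\muhat_{k,s}<\mu^*-\de\bigr]
\nonumber\\
&\le\sum_{k\in\iopt}\frac{2}{1-\e^{-\mg_k(\mu^*-\de)}}
+\sum_{k\notin\iopt}\frac{2}{1-\e^{-\mg_k(\mu'+\de)}}.\label{nc}
\end{align}
This completes the proof. \qed

\end{document}
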